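# The Thin Sandwich Conjecture without Ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Thin Sandwich Equations can be locally well posed even where the conjugate momentum is indefinite, so that they are not elliptic. The condition $2\epsilon-R_g>0$ of Bartnik and Fodor is replaced by an inequality on the characteristic covectors, which is vacuous in the elliptic case and can often be met by a choice of lapse. The examples include data of mixed type on every closed manifold of dimension at least three, and vacuum Bianchi IX data at the moment of maximal expansion, for which the equations are nowhere elliptic.

---

In Wheeler's approach to general relativity [1], the configuration of the gravitational field is a Riemannian metric $g$ on a spatial manifold $\mathcal M$, and its velocity is a symmetric tensor $\dot g$. The Thin Sandwich Conjecture says that the constraints then determine the lapse $N>0$ and the shift $X$, and with them the spacetime.

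We take $\mathcal M$ closed and connected, of dimension $n\ge3$, and regard $X$ as a one-form. Write $(\mathcal DX)_{ij}=\nabla_{(i}X_{j)}$, and $Ga=a-(\operatorname{tr}a)g$ for symmetric tensors $a$. The DeWitt form $a\cdot Ga$ is Lorentzian: it is negative on $g$ and positive on trace-free tensors. Put
$$\gamma=\tfrac12\dot g-\mathcal DX,\qquad K=N^{-1}\gamma,\qquad \pi=GK,\qquad U=2\epsilon-R_g .$$
For given data $\Psi=(g,\dot g,\epsilon,S)$, the constraints
$$K\cdot\pi+U=0,\qquad \operatorname{div}\pi=S \tag{1}$$
are the Thin Sandwich Equations (TSE) for $(N,X)$. Their linearisation in the direction $(\delta N,\delta X)=(\mu,Y)$ is
$$\pi\cdot\theta=0,\qquad \operatorname{div}(N^{-1}G\theta)=0,\qquad\text{where }\theta=\mathcal DY+\mu K. \tag{2}$$
In particular (2) is satisfied by every solution of
$$\mathcal DY+\mu K=0. \tag{3}$$

The unrestricted conjecture is false [2]. Bartnik and Fodor [3] proved that for $n=3$ the TSE are uniquely solvable near a given solution, provided $U>0$ everywhere and (3) has only the trivial solution. Giulini [4] added gauge and scalar fields. Avalos, Dahia, Romero and Lira [5] treated all dimensions and found reference solutions on every closed manifold. Avalos and Lira [6] treated umbilic reference solutions that are asymptotically Euclidean or have symmetries.

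All these theorems use $U>0$, or its analogue with matter, and rest on ellipticity. In vacuum without cosmological constant they therefore require $R_g<0$ everywhere. Ellipticity fails when $\pi$ is indefinite, and to our knowledge no well-posedness theorem was available in that case.

Call a covector $\xi\ne0$ *characteristic* if $\pi(\xi,\xi)=0$, and let $K_\xi$ be the restriction of $K$ to $\xi^\perp$. For unit $\xi$ we have $\pi(\xi,\xi)=-\operatorname{tr}K_\xi$. Splitting $K$ along $\xi$ and $\xi^\perp$ in (1) then gives
$$-U=|K_\xi|^2+2|\pi\xi|^2\qquad\text{for unit characteristic }\xi. \tag{4}$$
Fix an even integer $s>n/2+2$ (for $n=3$, $s=4$ will do) and any smooth auxiliary metric $\hat g$. Define
$$Q=\mathrm{Ric}+N^{-1}(\Delta N\,g-\nabla^2N),\qquad \sigma(\xi)=\{\pi(\xi,\xi),\log|\xi|_{\hat g}\},$$
where the braces are the Poisson bracket on $T^*\mathcal M$. A smooth lapse $N>0$ is *admissible* for $(g,K)$ if
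$$|K_\xi|^2\,Q(\xi,\xi)>s^2\sigma(\xi)^2\qquad\text{for every characteristic }\xi. \tag{5}$$
After multiplication by $N$ this condition is linear in $N$, so the admissible lapses form an open convex cone. If the cone is non-empty, then $K_\xi\neq0$ for all $\xi\ne0$. In that case (3) has injective symbol and its solutions are smooth.

**Theorem 1.** *Let $(g,K,\epsilon,S)$ be a smooth solution of the constraints. Suppose that $U$ does not vanish identically and that (3) has only the trivial solution. Then the following holds for every $N$ in an open dense subset of the admissible lapses, and every smooth shift $X$. Put $\dot g=2NK+2\mathcal DX$. For all data sufficiently close to $(g,\dot g,\epsilon,S)$, the TSE have exactly one solution close to $(N,X)$, and it depends continuously on the data.*

The function spaces are specified in Theorem 2. If $\pi$ is definite, every lapse is admissible, whatever the sign of $U$. By (4) this is so when $U>0$, and Proposition 2 shows that no lapse then has to be discarded. For smooth reference solutions we thus recover the local solvability theorems of [3,5].

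The idea of the proof is to split the perturbation of the shift as $N^2(d\phi+W)$. The terms that lose a derivative couple only $\phi$ and the lapse, and they cancel in a suitable energy identity. What remains behaves like a symmetric positive system in the sense of Friedrichs [7]. Solving nonlinear systems of that kind in a fixed Sobolev space, under a positivity condition that depends on the number of derivatives, is an idea of Moser and Kato [8].

We begin with some identities. Commuting derivatives gives
$$\nabla^j(G\mathcal DY)_{ij}=\nabla^j\nabla_{[j}Y_{i]}+R_{ij}Y^j,\qquad \operatorname{div}\operatorname{div}G\mathcal DY=\operatorname{div}(\mathrm{Ric}\,Y). \tag{6}$$
If $Y=N^2Z$, then $N^3\nabla_{[j}Z_{i]}=N\nabla_{[j}Y_{i]}-Y_i\nabla_jN+Y_j\nabla_iN$. Taking the divergence and comparing with (6), we find
$$N^2\nabla^j(N^{-1}G\mathcal DY)_{ij}=\nabla^j(N^3\nabla_{[j}Z_{i]})+N^3Q_{ij}Z^j,$$
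and hence
$$\int N^{-1}\,\mathcal DY\cdot G\mathcal DY=\int N^3\left(|\nabla_{[i}Z_{j]}|^2-Q(Z,Z)\right). \tag{7}$$
This is the closed case of a Reilly-type formula of Chen, Wang, Wang and Yau [9], and $Q$ is the sub-static tensor that appears in the formula of Li and Xia [10].

Multiplied by $N^2$, the TSE become the quadratic equations $h=0$, $V=0$, where
$$h=\gamma\cdot G\gamma+UN^2,\qquad V=N\operatorname{div}G\gamma-G\gamma(\nabla N)-N^2S. \tag{8}$$
We regard $V$ as a vector field. The cross terms cancel in its divergence:
$$\operatorname{div}V=N\operatorname{div}\operatorname{div}G\gamma-G\gamma\cdot\nabla^2N-\operatorname{div}(N^2S). \tag{9}$$

Fix a smooth reference solution $(\Psi,N,X)$. Tildes denote perturbed quantities, and operators without a tilde belong to $g$. We seek $u=(\nu,\phi,W)$, consisting of two functions and a one-form, with
$$\tilde N=N+N^{-1}\nu,\qquad \tilde X=X+N^2Z,\qquad Z=d\phi+W.$$
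Define
$$F(\tilde\Psi,u)=\Big(-\tfrac12N^{-3}\tilde h,\ \ -\operatorname{div}\tilde V-\textstyle\int\phi,\ \ \tilde V-\nabla\operatorname{div}W\Big).$$
If $F=0$, integrating the second component gives $\int\phi=0$, and the divergence of the third then gives $\operatorname{div}W=0$. So $F=0$ is equivalent to the TSE, together with the statement that $d\phi+W$ is the normalised Hodge decomposition of $Z$. We use the spaces
$$E_t=H^t\times H^{t+1}\times H^{t+1},\qquad E_t'=H^t\times H^{t-1}\times H^{t-1},$$
noting that $E_0'$ is dual to $E_0$. We also use the Sobolev multiplication theorem [11]:
$$H^a\cdot H^b\subset H^c\quad\text{if }a,b\ge c,\quad a+b\ge0,\quad a+b-c>n/2. \tag{10}$$

The operator $L=D_uF(\Psi,0)$ is formally self-adjoint. With $\mu=\nu/N$ and $Y=N^2Z$, its quadratic form is
$$\langle Lu,u\rangle=\int\left(N^{-1}\theta\cdot G\theta+(\operatorname{div}W)^2\right)-\Big(\int\phi\Big)^2 .$$
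For a symmetric tensor $p$, put $\Delta_p=\nabla_ip^{ij}\nabla_j$ and $P_pu=(\Delta_p\phi,\Delta_p\nu,0)$. By (7), $L=P_\pi+B$, where
$$\begin{aligned}\langle Bu,u\rangle=\int\Big(&N^3|\nabla_{[i}W_{j]}|^2+(\operatorname{div}W)^2+2\nu\,\pi\cdot\nabla W-N^{-3}U\nu^2\\&-N^3Q(Z,Z)+4N^{-1}\nu\,\pi(dN,Z)-2\nu\,S\cdot d\phi\Big)-\Big(\int\phi\Big)^2.\end{aligned} \tag{11}$$
Thus $B$ maps $E_t$ to $E_t'$, whereas $P_\pi$ only maps $E_t$ to $E'_{t-1}$.

Let $A=(1-\hat\Delta)^{s/2}$, where $\hat\Delta$ is the rough Laplacian of $\hat g$. This differential operator gives isomorphisms $E_s\to E_0$ and $E_s'\to E_0'$. We have
$$ALA^{-1}=P_\pi+B_s,\qquad B_s=ABA^{-1}+[A,P_\pi]A^{-1},$$
and $B_s$ again maps $E_t$ to $E_t'$. For $p\in H^{s-1}\subset C^1$, we regard $P_p+B$ and $P_p+B_s$ as closed operators from $E_0$ to $E_0'$, with domain $\{u\in E_0:P_pu\in E_0'\}$.

**Proposition 1.** *Suppose $N$ is admissible. Then $P_\pi+B$ and $P_\pi+B_s$ are Fredholm of index zero. The null space of $L$ in $E_0$ lies in $E_s$, and so corresponds to the $C^2$ solutions of (2). If it is trivial, then $P_p+B$ and $P_p+B_s$ have uniformly bounded inverses for $p$ near $\pi$ in $H^{s-1}$.*

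*Proof:* Let $B'$ be either $(1-\tau)B+\tau B_s$, with $0\le\tau\le1$, or its adjoint. We claim that for $p$ near $\pi$ and $u$ in the domain,
$$\|u\|_{E_0}\le C\left(\|(P_p+B')u\|_{E_0'}+\|u\|_{E_{-1}}\right). \tag{12}$$

By Friedrichs' mollifier lemma [7], there are smooth $\phi_k\to\phi$ in $H^1$ with $\Delta_p\phi_k\to\Delta_p\phi$ in $L^2$. Hence $\langle\Delta_p\phi,\nu\rangle=\langle\phi,\Delta_p\nu\rangle$ on the whole domain. It follows that $P_p$ is self-adjoint, and that
$$\langle P_pu,Ju\rangle=0,\qquad J(\nu,\phi,W)=(\nu,-\phi,W). \tag{13}$$

We next compute the principal symbol of the form $\langle B'u,Ju\rangle$ on $E_0$. In $\langle Bu,Ju\rangle$ the terms of (11) coupling $\phi$ to $(\nu,W)$ cancel, and the terms quadratic in $\phi$ change sign. The operator $ABA^{-1}$ has the same principal symbol as $B$. The operator $[A,\Delta_\pi]A^{-1}$ has order one and imaginary principal symbol $\pm is\sigma$.

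Let $w$ be the amplitude of $iW$, and $w^\perp$ its part orthogonal to $\xi$. At a unit characteristic $\xi$, we use (4) and complete the square to write the symbol as
$$\begin{aligned}&\tfrac12N^3\,|w^\perp+2N^{-3}\nu\,\pi\xi|^2+|w\cdot\xi|^2\\&\qquad+N^{-3}|K_\xi|^2|\nu|^2+N^3Q(\xi,\xi)|\phi|^2\pm2\tau s\,\sigma(\xi)\operatorname{Im}(\phi\bar\nu).\end{aligned}$$
By (5), this is positive definite.

At any other $\xi$, the symbol is positive definite on the subspace $\nu=\phi=0$. That subspace is the kernel of the non-negative symbol of the form $\|P_\pi u\|^2_{E'_{-1}}$. By compactness of the unit cosphere bundle, adding a large multiple of this form makes the symbol positive definite everywhere. Gårding's inequality gives
$$\langle B'u,Ju\rangle+C_1\|P_\pi u\|_{E'_{-1}}^2\ge c\|u\|_{E_0}^2-C\|u\|_{E_{-1}}^2 .$$
Put $y=(P_p+B')u$. By (13), the first term equals $\langle y,Ju\rangle$. Since $P_\pi u=y-B'u+P_{\pi-p}u$, we also have
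$$\|P_\pi u\|_{E'_{-1}}\le C\left(\|y\|_{E_0'}+\|u\|_{E_{-1}}+\|p-\pi\|_{H^{s-1}}\|u\|_{E_0}\right).$$
The last term can be absorbed, which proves (12).

The embedding $E_0\subset E_{-1}$ is compact. So (12), applied to the operators and their adjoints, shows that each $P_\pi+(1-\tau)B+\tau B_s$ is Fredholm. The index is independent of $\tau$, and vanishes at $\tau=0$ by self-adjointness.

Let $k$ be the dimension of the null space of $L$ in $E_s$. Then $L(E_s)\cap E_s'$ has codimension $k$ in $E_s'$. Every null vector in $E_0$ annihilates this subspace, so the two null spaces coincide.

Finally, suppose $k=0$. For $B'=B,B_s,B_s^*$ and $p$ near $\pi$, the last term of (12) may then be dropped. Otherwise there would be $p_j\to\pi$ and unit vectors $u_j$ with $(P_{p_j}+B')u_j\to0$. By (12), a weak limit of the $u_j$ would be a non-zero null vector of $P_\pi+B'$. The resulting estimates for the operators and their adjoints give the bounded inverses. $\Box$

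We now turn to the null space. Put
$$\Theta=\{\mathcal DY+\mu K:\ \mu\in L^2,\ Y\in H^1\},\qquad b(\theta_1,\theta_2)=\int N^{-1}\theta_1\cdot G\bar\theta_2 .$$
Equation (2) says that $b(\theta,\cdot)$ vanishes on $\Theta$. Case (a) below is known [3,4,5].

**Proposition 2.** *Every $C^2$ solution of (2) satisfies (3) in each of the following cases:*

*(a) $U>0$;*

*(b) $Q>0$ and $\operatorname{tr}K=0$;*

*(c) $Q>0$, $S=0$, and $\operatorname{tr}K$ is a constant multiple of $U$.*

*Proof:* In case (a), $K$ is timelike for the DeWitt form and $\theta$ is orthogonal to it. So $b(\theta,\theta)=0$ forces $\theta=0$.

In the other cases $\int\mu\operatorname{tr}K=0$. For (c) this follows from $0=\int\pi\cdot\theta=-\int U\mu$. We can therefore solve $\operatorname{div}(N^2d\phi)=\operatorname{tr}\theta$. Put $\theta_-=\mathcal D(N^2d\phi)$ and $\theta_+=\theta-\theta_-$. Since $\theta_+$ is trace-free, (7) gives
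$$0=b(\theta,\theta_+-\theta_-)=\int N^{-1}|\theta_+|^2+\int N^3Q(d\phi,d\phi).$$
Hence $\theta=0$. $\Box$

Without such sign conditions, we can perturb the lapse instead.

**Proposition 3.** *Suppose $U\not\equiv0$ and (3) has only the trivial solution. Then (2) has only the trivial solution for a $C^\infty$-open and dense set of admissible lapses.*

*Proof:* With $(g,K)$ fixed, $P_\pi$ is independent of $N$, while $B_s$ depends smoothly on $N$. So the dimension of the null space is upper semicontinuous, which gives openness. If density fails, this dimension is constant and positive on some open set of lapses. Fix $N$ in that set, and a non-zero solution $(\mu,Y)$ of (2).

*Step 1: variation of the lapse.* For smooth $f$, put $N_t=N/(1+tf)$. Null spaces of constant dimension form a smooth bundle. Our solution therefore extends to a smooth curve of solutions, with tensors $\theta_t=\theta+t\theta'+O(t^2)$ in $H^{s-1}$. Differentiating (2) gives
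$$b(\theta'+f\theta,\cdot)=0\quad\text{on }\Theta. \tag{14}$$
Testing with $\theta$ yields $b(f\theta,\theta)=0$ for all $f$, so $\theta\cdot G\theta\equiv0$. The same holds for $\theta_t$, so $\theta'\cdot G\theta\equiv0$. By linearity, for every complex $f$ there is a $\theta'$ in the complexification of $\Theta$ satisfying (14) and $b(\theta',f\theta)=0$.

*Step 2: algebra at a point.* Let $\xi$ be non-zero and non-characteristic. Let $\Theta_\xi$ be the space of tensors $\alpha=\xi_{(i}y_{j)}+cK_{ij}$. Suppose $\alpha$ is DeWitt-orthogonal to $\Theta_\xi$, that is, $(G\alpha)\xi=0$ and $\pi\cdot\alpha=0$. The $\xi$-component of the first equation gives $c=0$, and the other components give $y\parallel\xi$. The second equation then gives $y=0$.

So $\Theta_\xi$ is non-degenerate, of dimension $n+1$. It contains the DeWitt-null vector $\xi\otimes\xi$, so its orthogonal complement is positive definite. Let $\Pi_\xi$ be the DeWitt-orthogonal projection onto $\Theta_\xi$.

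*Step 3: oscillating variations.* Take $f=\chi e^{im\psi}$, with $\chi,\psi$ real and $\xi=d\psi$ non-zero and non-characteristic on $\operatorname{supp}\chi$. Let $\theta^a\in\Theta$ correspond to
$$\mu^a=e^{im\psi}(\mu_0+m^{-1}\mu_1),\qquad Y^a=-ie^{im\psi}(m^{-1}Y_0+m^{-2}Y_1),$$
and put $\kappa=\theta^a+f\theta$. Choose $(\mu_0,Y_0)$ so that the leading term of $\theta^a$ is $-f\,\Pi_\xi\theta$. This removes the leading terms of $\pi\cdot\kappa$ and $\operatorname{div}(N^{-1}G\kappa)$. By Step 2, $(\mu_1,Y_1)$ can be chosen algebraically to remove the term of order $m^0$ in the divergence.

Since $\theta\in H^3$, we have $(\mu_0,Y_0)\in H^3$ and $(\mu_1,Y_1)\in H^2$. Therefore
$$\|\pi\cdot\kappa\|_{L^2}+\|\operatorname{div}(N^{-1}G\kappa)\|_{L^2}=O(m^{-1}). \tag{15}$$
Put $\rho=\theta^a-\theta'$, so that $b(\rho,\cdot)=b(\kappa,\cdot)$ on $\Theta$. By Step 1,
$$b(\theta^a,f\theta)=b(\rho,f\theta)=-b(\rho,\theta')=b(\rho,\rho)-b(\kappa,\theta^a).$$
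The last term is $O(m^{-1})$ by (15). If $u_\rho$ is the normalised triple representing $\rho$, then (15) also gives $\|Lu_\rho\|_{E_0'}=O(m^{-1})$. As $L$ is self-adjoint with closed range,
$$|b(\rho,\rho)|=|\langle Lu_\rho,u_\rho\rangle|\le C\|Lu_\rho\|_{E_0'}^2=O(m^{-2}).$$
Letting $m\to\infty$, we obtain $\int N^{-1}\chi^2\,\Pi_\xi\theta\cdot G\theta=0$. Since $\chi$ and $\psi$ are arbitrary, $\Pi_\xi\theta\cdot G\theta=0$ for every non-characteristic $\xi$ at every point. So $\theta-\Pi_\xi\theta$ is DeWitt-null, and it vanishes by Step 2.

*Step 4: conclusion.* We have shown that $\theta$ and $K$ are linearly dependent on $\xi^\perp$ for a dense set of $\xi$, hence for all $\xi$. Any two vectors lie in a common hyperplane, and $K$ vanishes nowhere. So $\theta=cK$ for some $C^1$ function $c$. Then $(\mu-c,Y)$ solves (3), which gives $Y=0$ and $\mu=c$.

For $a=c/N$, equations (2) now read $aU=0$ and $\pi\nabla a=-aS$. On $\operatorname{supp}a$ we have $U=0$, so $\pi$ is definite there by (4) and (5). Thus $|\nabla a|\le C|a|$ on $\mathcal M$. As $a\not\equiv0$, it vanishes nowhere. Hence $U\equiv0$, a contradiction. $\Box$

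For the nonlinear statement, we measure the data $(g,\dot g,\epsilon,S)$ in
$$\mathcal H_s=H^{s+2}\times H^{s+1}\times H^s\times H^s,$$
and put $\|(\mu,Y)\|_t=\|\mu\|_{H^t}+\|Y\|_{H^t}+\|dY\|_{H^t}$. By Hodge theory, this norm is equivalent to the $E_t$ norm of the normalised triple.

**Theorem 2.** *Let $(\Psi,N,X)$ be a smooth solution of the TSE. Suppose $N$ is admissible and (2) has only the trivial $C^2$ solution. Then there are $r,C>0$ such that, whenever $\eta=\|\tilde\Psi-\Psi\|_{\mathcal H_s}$ is sufficiently small, the TSE with data $\tilde\Psi$ have exactly one solution with $\|(\tilde N-N,\tilde X-X)\|_s\le r$. This norm is at most $C\eta$. The solution depends continuously on $\tilde\Psi$ in $\|\cdot\|_t$ for every $t<s$, and the dependence is Lipschitz for $t=0$.*

*Proof:* Put $\tilde p^{ij}=N^{-1}(\tilde G\tilde\gamma)^{ij}$, with indices raised by $\tilde g$. This is a smooth function of $(\tilde\Psi,u)\in\mathcal H_s\times E_s$ with values in $H^{s-1}$, equal to $\pi$ at $(\Psi,0)$. We claim that
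$$\Phi(\tilde\Psi,u)=AF(\tilde\Psi,u)-P_{\tilde p}Au$$
is a smooth map into $E_0'$ near $(\Psi,0)$. We check the three components, using the Leibniz rule in local coordinates.

For the first, write $\tilde\gamma=\beta-N^2\nabla^2\phi$, where $\beta$ is a smooth function of $(\tilde\Psi,u)$ with values in $H^s$. The terms of $AF^1$ containing $s+2$ derivatives of $\phi$ are exactly those of $\Delta_{\tilde p}A\phi$. Every other term is a product in $H^a\cdot H^b$ with $a,b\ge0$ and $a+b\ge s-2$. By (10), it lies in $L^2$.

For the third, (6) and (8) show that $F^3$ is smooth with values in $H^{s-1}$, because $\tilde X$ and $d\tilde X$ lie in $H^s$.

For the second, note that $\operatorname{div}\tilde V$ differs from the $\tilde g$-divergence by a term algebraic in $\tilde V$. So (6) and (9) give $F^2=\tilde p\cdot\nabla^2\nu$, up to a smooth map into $H^{s-1}$. Every term of $A(\tilde p\cdot\nabla^2\nu)-\Delta_{\tilde p}A\nu$ is a product in $H^a\cdot H^b$ with $a,b\ge-1$ and $a+b\ge s-3$. By (10), it lies in $H^{-1}$. This proves the claim.

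Since $\Phi(\Psi,0)=0$ and $D_u\Phi(\Psi,0)=AL-P_\pi A=B_sA$, Taylor's theorem gives
$$AF(\tilde\Psi,u)=(P_{\tilde p}+B_s)Au+\mathcal R,\qquad \|\mathcal R\|_{E_0'}\le C(\eta+\|u\|_{E_s}^2). \tag{16}$$
For fixed $\tilde\Psi$, define
$$Tu=-A^{-1}(P_{\tilde p(u)}+B_s)^{-1}\mathcal R(u).$$
By Proposition 1, $\|Tu\|_{E_s}\le C_2(\eta+\|u\|^2_{E_s})$. So for small $\eta$, $T$ preserves the closed ball of radius $2C_2\eta$ in $E_s$. This ball is convex and compact in $E_{s-1}$.

The map $T$ is continuous in that topology. Indeed, if $u_j\to u$ within the ball, then $u_j\to u$ in $E_t$ for all $t<s$. Hence $\tilde p(u_j)\to\tilde p(u)$ in $C^1$, and by (16), $\mathcal R(u_j)\to\mathcal R(u)$ as distributions. Any weak limit $v$ of $ATu_j$ therefore solves $(P_{\tilde p(u)}+B_s)v=-\mathcal R(u)$, and so equals $ATu$.

Schauder's theorem now provides a fixed point. By (16) it satisfies $F=0$, and $\tilde N>0$ because $\nu$ is small.

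For uniqueness, let $u_1,u_2$ be two solutions of size $O(r)$ in $E_s$, with midpoint $\bar u$. As $F$ is quadratic in $u$,
$$0=D_uF(\tilde\Psi,\bar u)(u_1-u_2)=(P_{\tilde p(\bar u)}+\bar B)(u_1-u_2),$$
where the second equality defines $\bar B$. By (6), (8) and (9), the first component of $\bar B$ contains no derivative of $\nu$ and at most one of $(\phi,W)$. The other components contain at most one derivative of $\nu$ and two of $(\phi,W)$. The coefficients differ from those of $B$ by $O(\eta+r)$ in $H^{s-2}$.

Hence $\|\bar B-B\|_{E_0\to E_0'}=O(\eta+r)$ by (10), and Proposition 1 gives $u_1=u_2$ when $r$ and $\eta$ are small. For solutions with different data, the same argument gives $\|u_1-u_2\|_{E_0}\le C\|\tilde\Psi_1-\tilde\Psi_2\|_{\mathcal H_s}$. Interpolation gives continuity in $E_t$ for $t<s$. $\Box$

Theorem 1 follows from Theorem 2 and Proposition 3. It remains to exhibit non-elliptic reference solutions. A first source is the exponential convexification familiar from Carleman estimates.

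**Proposition 4.** *Suppose $K_\xi\ne0$ for every characteristic $\xi$. Suppose also that there is a smooth function $f$ such that, at every characteristic $\xi$, either $df|_{\xi^\perp}\ne0$ or $\operatorname{tr}_{\xi^\perp}\nabla^2f>0$. Then $N=e^{\lambda f}$ is admissible for all large $\lambda$.*

*Proof:* For unit $\xi$,
$$Q(\xi,\xi)=\mathrm{Ric}(\xi,\xi)+\lambda\operatorname{tr}_{\xi^\perp}\nabla^2f+\lambda^2\big|df|_{\xi^\perp}\big|^2 .$$
This tends to $+\infty$ uniformly on the compact set of unit characteristic covectors. The other quantities in (5) do not depend on $N$. $\Box$

Such an $f$ exists, for example, whenever $\pi$ is definite outside a compact subset of a region that carries a strictly convex function. No smallness of $K$ is needed.

**Corollary 1.** *Every closed manifold of dimension $n\ge3$ carries a reference solution satisfying the hypotheses of Theorem 2, for which $\pi$ is definite on one open set and indefinite on another.*

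*Proof:* Generic metrics in dimension $n\ge3$ have no non-zero local conformal Killing fields [12]. So we may choose $g$ to be Euclidean on a coordinate ball $\Omega$, and to have no such fields on some open set outside $\Omega$. Put
$$K=g-\chi\,dx^n\otimes dx^n,\qquad \chi\in C_c^\infty(\Omega),\quad \max\chi>n-1,$$
and define $\epsilon$ and $S$ by (1). The eigenvalues of $\pi$ are $1-n$ and $\chi+1-n$, so $\pi$ changes type. Every $\xi^\perp$ meets $\ker dx^n$ non-trivially, so $K_\xi\ne0$. Proposition 4 therefore applies, with $f=|x|^2$ near $\operatorname{supp}\chi$. Outside $\Omega$ we have $U=n(n-1)$.

Let $(\mu,Y)$ solve (3). Outside a smaller ball containing $\operatorname{supp}\chi$, the field $Y$ is conformal Killing, and so vanishes by unique continuation. On each hyperplane $x^n=\text{const}$ in $\Omega$, the tangential part of $Y$ is then a compactly supported conformal Killing field with factor $-\mu$. It must vanish, so $\mu=0$. Now $Y$ is a Killing field vanishing on an open set, so $Y=0$. Proposition 3 supplies the lapse. $\Box$

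The second family is vacuum, and the lapse is explicit. Let $\Gamma\subset SU(2)$ be the binary icosahedral group, and let $\mathcal M=\Gamma\backslash SU(2)$. Take $\hat g$ bi-invariant, with a left-invariant orthonormal frame satisfying $[e_1,e_2]=2e_3$ cyclically.

**Corollary 2.** *Let $g$ and $K$ be left-invariant and diagonal in this frame. Suppose that $g$ has three distinct eigenvalues and $\mathrm{Ric}>0$, and that $\det K\ne0$ and $K\cdot GK=R_g$. Then $(g,K)$ solves the vacuum constraints, and Theorem 2 applies for every even $s\ge4$, every shift, and every lapse with $Q>0$, in particular $N=1$.*

*Proof:* For left-invariant $Y$, the tensor $\mathcal DY$ has zero diagonal, since $[e_i,Y]$ has no $e_i$-component. Hence the left-invariant field $\operatorname{div}\pi$ is $L^2$-orthogonal to all such $Y$, and vanishes.

The $e_i$ are Killing fields of $\hat g$, so $\sigma=0$. If $K_\xi=0$, then $K$ has rank at most two, which is excluded. Thus (5) holds whenever $Q>0$. Since $U=-R_g$ is a non-zero constant, Proposition 2(c) applies. It remains to show that (3) has only the trivial solution.

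On $SU(2)$, the usual prolongation of Killing's equation expresses $\nabla^2Y$ linearly in $(Y,\mu,\nabla\mu)$. Also, the variation of the curvature tensor under $\delta g=-2\mu K$ equals its Lie derivative along $Y$. This expresses the Kulkarni–Nomizu product of $\nabla^2\mu$ and $K$ linearly in $(Y,\nabla Y,\mu,\nabla\mu)$. Contracting with $K^{-1}$ determines $\nabla^2\mu$.

A solution is therefore determined by $(Y,\nabla_{[i}Y_{j]},\mu,\nabla\mu)$ at one point. So the solutions form a representation of $SU(2)$ of dimension at most $10$, whose complexification is a sum of spaces of binary forms of degree at most $9$. The least degree of a non-constant $\Gamma$-invariant binary form is $12$ [13]. Hence every solution on $\mathcal M$ is left-invariant.

The diagonal of (3) now gives $\mu=0$. Then $\operatorname{ad}_Y$ is skew for both $g$ and $\hat g$, so it commutes with $\hat g^{-1}g$. As the eigenvalues are distinct, $\operatorname{ad}_Y$ is both diagonal and skew, and $Y=0$. $\Box$

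For example, take $g$ triaxial and close to the round metric, and let
$$K=(R_g/6)^{1/2}\operatorname{diag}(1,1,-2)$$
in the corresponding $g$-orthonormal frame. This is a vacuum Bianchi IX universe at maximal expansion. Here $U<0$, and $\pi=K$ is indefinite at every point. Nevertheless, all nearby $(g,\dot g)$, with no symmetry assumed, determine a locally unique lapse and shift solving the vacuum constraints.

## Discussion

Loss of ellipticity is not in itself an obstruction to the Thin Sandwich Conjecture. On the characteristic covectors, the lower-order tensor $Q$ can take over the role of the principal symbol. At a maximum of $N$ we have $Q\le\mathrm{Ric}$. So at that point an admissible lapse requires either that $\pi$ be definite, or that the Ricci curvature be positive on the characteristic cone. Corollaries 1 and 2 illustrate these two possibilities. The second complements the examples with $\mathrm{Ric}<0$ in [3].

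Some condition like (5) is needed. Take a flat torus with $\hat g=g$, $N=1$ and constant $K$, and define $\epsilon$ by (1). Both sides of (5) then vanish. If a characteristic $\xi$ lies in the dual lattice, then $X=f(\xi\cdot x)\,\xi$ solves the nonlinear TSE with the same data for every periodic $f$. This is because $\xi\otimes\xi$ is DeWitt-null and DeWitt-orthogonal to $K$, and $G(\xi\otimes\xi)\xi=0$. Thus Proposition 1 fails if the inequality in (5) is not strict. We have not shown that (5) is necessary in general.

Like the earlier existence theorems, ours are perturbative. They treat the sources as prescribed fields, and no energy condition is claimed in Corollary 1. Theorem 2 gives one derivative less for the gradient part of the shift than an elliptic theory would, and its neighbourhood may shrink as $s$ grows. When $\pi$ is definite neither limitation arises: Step 2 of Proposition 3 shows that (2) is then elliptic in the sense of Douglis and Nirenberg, so the ordinary implicit function theorem and elliptic regularity apply. We do not know whether smooth data always give smooth solutions in the indefinite case.
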